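\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[teo]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\MS}{\mathcal{S}}
\newcommand{\MR}{\mathcal{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\conv}{conv}

\title{Permutonestohedra of arbitrary arrangements and polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a root system and a building set invariant under its Coxeter group, Gaiffi placed a nestohedron inside each chamber so that the convex hull of these polytopes is a permutonestohedron. We prove this for every essential real hyperplane arrangement, simplicial or not, and every building set. More generally, we prove it for the normal fan of any polytope, with building sets that decompose the faces into affine products. The parameters for which the construction works are determined exactly. Finally we show that the statement becomes false if the faces are only required to decompose combinatorially.
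\end{abstract}

\section{Introduction}

Let $V$ be a Euclidean space of dimension $n\geq 2$, let $\A$ be a finite set of lines spanning $V$, and let $\G$ be a building set for $\A$, in the sense of De Concini and Procesi \cite{DCP}, that contains $V$. The hyperplanes orthogonal to these lines cut $V$ into chambers, and the spherical model $CY_\G$ of \cite{G03} has one component for each chamber.

Suppose that $\A$ consists of the root lines of a finite Coxeter group $W$ and that $\G$ is $W$-invariant. In this case Gaiffi \cite[Theorems 3.1 and 3.2]{G15} realized the components of $CY_\G$ as nestohedra inside the open chambers. He proved that their convex hull, the \emph{permutonestohedron}, has the face poset introduced in \cite{G04}. His construction depends on parameters that are required to grow sufficiently fast.

Our purpose is to find how far this theorem extends. The results are the following.
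\begin{itemize}
\item The theorem holds for every $\A$ and every $\G$ (Corollary \ref{cor:arr}). No group is needed, and the chambers need not be simplicial.
\item It holds in fact for the normal fan of an arbitrary polytope $Q$ (Theorems \ref{teo:range} and \ref{teo:hull}). A building set is then a family of faces that decomposes each face of $Q$ into an affine product. Arrangements correspond to zonotopes.
\item An explicit finite system of linear conditions on the parameters is necessary and sufficient (Theorem \ref{teo:range}). This sharpens \cite{G15} for root systems too. For the permutoassociahedron, factorial growth of the parameters is replaced by cubic growth, with the best constant.
\item The face poset makes sense as soon as the faces of $Q$ decompose combinatorially, and one would like it to be polytopal in that generality. It is not (Theorem \ref{teo:counter}).
\end{itemize}

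The starting point is that Gaiffi's facet normals are the centres of the faces of the $W$-permutohedron. We use the centres of the faces of $Q$ as the vertices of a subdivision of $Q$, built recursively from cones and products. The normal fan of the permutonestohedron is the fan over this subdivision. Thus it refines the \emph{face} fan of $Q$, and we never need it to refine the arrangement. The estimates on roots and weights in \cite{G15} are replaced by an induction on faces.

Let us compare this with earlier work. Kapranov's permutoassociahedron \cite{Kap} was first realized by Reiner and Ziegler \cite{RZ}, and another realization is due to Castillo and Liu \cite{CL23}. For the maximal building set the permutonestohedron is dual to a barycentric subdivision, whose polytopality is classical \cite{ES}. The polytopes attached to a \emph{single} non-simplicial chamber are the acyclonestohedra of Mantovani, Padrol and Pilaud \cite{MPP}. These authors point out that their setting does not cover permutonestohedra, which are usually not simple. The chiseled polytopes of \cite{AAFV} and the truncation bases of \cite{BC} start from simple polytopes. Exact parameter ranges, that is, type cones \cite{McM}, have been computed for nestohedra \cite{PPP} and for the nested braid fan \cite{CL22}; we use the same wall-crossing principle. Our building sets of faces are modelled on \cite{DCP,FK}, and blow-ups of zonotopal cell complexes were studied in \cite{DJS}.

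Section \ref{sec:building} contains the combinatorial definitions, and Section \ref{sec:construction} the construction and the statements. The positive results are proved in Sections \ref{sec:subdivision} and \ref{sec:proofs}, and the counterexample is given in Section \ref{sec:counter}. In Section \ref{sec:examples} we make the conditions on the parameters explicit for root systems and for a non-simplicial arrangement.

\section{Building sets, nested sets and spherical models}
\label{sec:building}

Let $Q\subset V$ be a polytope of dimension $n$. Faces are always nonempty. The \emph{centre} $c_F$ of a face $F$ is the average of its vertices, and we translate $Q$ so that $c_Q=0$. The open \emph{chamber} of a vertex $v$ is the interior of its normal cone:
\[Ch(v)=\{x\in V \mid (x,v-w)>0 \text{ for every vertex $w$ adjacent to $v$}\}.\]

\begin{defin}\label{def:building}
Let $\G$ be a family of faces of $Q$ of positive dimension, with $Q\in\G$. We call $\G$ a \emph{building set} if for every face $E$ of positive dimension there are an affine isomorphism
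\begin{equation}\label{eq:dec}
E\cong E_1\times\cdots\times E_k
\end{equation}
and families $\G_i$ of faces of $E_i$, with $E_i\in\G_i$, such that the elements of $\G$ contained in $E$ are exactly the faces
\[v_1\times\cdots\times v_{i-1}\times G\times v_{i+1}\times\cdots\times v_k\qquad (1\le i\le k,\ G\in\G_i,\ v_j \text{ a vertex of } E_j).\]
If \eqref{eq:dec} is only required to be a combinatorial equivalence, we call $\G$ a \emph{combinatorial building set}.
\end{defin}

Every polytope has a maximal building set, made of all its faces of positive dimension. It also has a minimal one, made of $Q$ and of the faces of positive dimension that are not nontrivial affine products. The minimal combinatorial building set is defined in the same way.

In \eqref{eq:dec} we have $k=1$ exactly when $E\in\G$. Put $\G_v=\{G\in\G\mid v\in G\}$. If $v$ is a vertex of $E$, the copies of $E_1,\dots,E_k$ through $v$ are the maximal elements of $\G_v$ contained in $E$. We call them the \emph{factors of $E$ at $v$}; they determine the decomposition. The factors at $v$ of a face $F_1\times\cdots\times F_k\ni v$ of $E$ are the factors of the copies of $F_1,\dots,F_k$ through $v$, taken together.

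For $\MS\subseteq\G_v$ let $\bigvee\MS$ be the smallest face containing $v$ and all the elements of $\MS$.

\begin{defin}
A set $\MS\subseteq\G_v$ is \emph{nested at $v$} if $\bigvee\MS'\notin\G$ for every antichain $\MS'\subseteq\MS$ with at least two elements. A \emph{nestohedron} for $\G_v$ is a polytope whose faces, ordered by reverse inclusion, form a poset isomorphic to that of the nested sets at $v$ not containing $Q$.
\end{defin}

If $Ch(v)$ is simplicial these are the usual nestohedra \cite{Pos}; in general they are the polytopes of \cite{MPP}.

Every antichain $\MS'$ of a nested set is the set of factors at $v$ of $\bigvee\MS'$. Indeed, each element of $\MS'$ lies in one factor, and joins in a product are computed coordinatewise. So each factor is the join of the elements it contains, and by nestedness it contains only one.

\begin{defin}\label{def:cell}
Let $\MS$ be nested at $v$ and let $\MR$ be a set of minimal elements of $\MS$. The set of faces
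\[\T(v,\MS,\MR)=\Big\{\textstyle\bigvee\MS' \ \Big|\ \MR\subseteq\MS'\subseteq\MS\Big\}\]
is called a \emph{cell}. It is \emph{proper} if it does not contain $Q$, that is, if $Q\notin\MS$.

A \emph{permutonestohedron} for $(Q,\G)$ is an $n$-dimensional polytope $P$, with facets $P_F$ indexed by the faces $F\neq Q$, such that $X\mapsto\{F\mid X\subseteq P_F\}$ is a bijection from the proper faces of $P$ to the proper cells.
\end{defin}

Given $v$ and the cell, we recover $\MS$ as the set of all the factors at $v$ of its members, and $\MR$ as the set of factors of its smallest member. These notions involve only the face lattice, so they apply to combinatorial building sets as well.

Let us now return to a line arrangement $\A$ spanning $V$. A building set for $\A$ is a family $\G\supseteq\A$ of nonzero sums of lines of $\A$, such that every such sum $B$ is the direct sum of the maximal elements $A_1,\dots,A_k$ of $\G$ contained in it. As in \cite{G15} we assume $V\in\G$; adjoining $V$ does not change the spherical model.

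Choose a nonzero vector $\alpha$ on each line, and put
\[Z_B=\sum_{\alpha\in B}[-\alpha/2,\alpha/2],\qquad Z=Z_V.\]
The chambers of the zonotope $Z$ are those of the arrangement. Each face $F$ of $Z$ is equal to $c_F+Z_{L(F)}$, where $L(F)$ is the linear space parallel to $F$. Since $\A\subseteq\G$, every $\alpha\in B$ lies in one of the $A_i$, so $Z_B\cong Z_{A_1}\times\cdots\times Z_{A_k}$. It follows that the faces $F$ with $L(F)\in\G$ form a building set of $Z$, which we also denote by $\G$.

The spherical model $CY_\G$ is the closure of the image of the union of the chambers in the product of the unit spheres of the spaces $A\in\G$, under the normalized orthogonal projections. Its component over $Ch(v)$ is a manifold with corners whose strata are indexed by the nested sets at $v$ not containing $Z$ (see \cite{G03} and the section on compactifications in \cite{MPP}).\footnote{Only the spheres of the spaces $L(G)$, $G\in\G_v$, matter on this component. For any $A\in\G$, the smallest face $G\ni v$ with $A\subseteq L(G)$ belongs to $\G_v$, and the coordinate indexed by $A$ is a smooth function of the one indexed by $L(G)$.} This fact is not used in the proofs, but it is the sense in which a family of nestohedra realizes $CY_\G$.

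Suppose finally that the vectors $\alpha$ are the positive roots of a root system, with half sum $\delta$. Then $Z=\conv(W\delta)$, and the centres of its proper faces are $W$-translates of $\delta$ and of the vectors $\delta_A$, $\delta_B$ of \cite{G15}. For $W$-invariant $\G$, Definition \ref{def:cell} gives the face poset of \cite[Section 6]{G15}, with $\MR$ the set of nontrivially labelled elements.

\section{The construction of permutonestohedra}
\label{sec:construction}

\subsection{Admissible functions}

Let $\G$ be a building set of $Q$ and let $\eps$ be any real function on the faces of $Q$. For each face $F\neq Q$ consider the hyperplane $H_F=\{x\mid (x,c_F)=\eps(Q)-\eps(F)\}$, and put
\[P(\eps)=\{x\in V\mid (x,c_F)\leq\eps(Q)-\eps(F)\ \text{ for all faces } F\neq Q\}.\]
Every choice of right-hand sides has this form.

We call $\eps$ \emph{additive} if for every decomposition \eqref{eq:dec} there are functions $\eps_i$ on the faces of $E_i$ such that $\eps(F_1\times\cdots\times F_k)=\sum_i\eps_i(F_i)$.

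Let $G$ be a face of dimension $d\geq1$. A \emph{forked flag} of $G$ is a set
\[\mathcal F=\{F_0,\dots,F_{d-2},F',F''\},\]
where $F_0\subset\cdots\subset F_{d-2}$ are faces of $G$ with $\dim F_i=i$, and $F',F''$ are the two facets of $G$ containing $F_{d-2}$. For $d=1$ it consists of the two endpoints of $G$. The centres of these $d+1$ faces form an affine basis of the affine span of $G$. So we can write, in a unique way,
\[c_G=\sum_{F\in\mathcal F}\lambda_Fc_F,\qquad\sum_{F\in\mathcal F}\lambda_F=1.\]

\begin{defin}
The function $\eps$ is \emph{admissible} if it is additive and if, for every $G\in\G$ and every forked flag $\mathcal F$ of $G$,
\begin{equation}\label{eq:flag}
\eps(G)>\sum_{F\in\mathcal F}\lambda_F\,\eps(F).
\end{equation}
\end{defin}

\begin{lemma}\label{lem:exist}
Put $\eps(v)=0$ for every vertex $v$, and $\eps(E)=\sum_it^{\dim E_i}$ for $E$ as in \eqref{eq:dec}. Then $\eps$ is admissible for all sufficiently large $t$.
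\end{lemma}

\begin{proof}
Additivity follows from the description of the factors of $F_1\times\cdots\times F_k$ in Section \ref{sec:building}. In each of the finitely many inequalities \eqref{eq:flag}, the left side is $t^{\dim G}$ and the right side is a polynomial in $t$ of smaller degree.
\end{proof}

\subsection{Statement of the theorems}

\begin{teo}\label{teo:range}
Let $\G$ be a building set of a polytope $Q$. Then $P(\eps)$ is a permutonestohedron for $(Q,\G)$, with facets $P_F=P(\eps)\cap H_F$, if and only if $\eps$ is admissible. In this case the face associated with the proper cell $\T(v,\MS,\MR)$ has dimension $n-1-|\MS|+|\MR|$.
\end{teo}

\begin{teo}\label{teo:hull}
Let $\eps$ be admissible and equal to zero on the vertices of $Q$. For every vertex $v$, the facet $P_v$ is a nestohedron for $\G_v$ contained in the open chamber $Ch(v)$, and
\[P_v=\{x\mid (x,v)=\eps(Q),\ \ (x,v-c_G)\geq\eps(G)\text{ for all } G\in\G_v\setminus\{Q\}\}.\]
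The permutonestohedron $P(\eps)$ is the convex hull of these nestohedra. Its vertices are the points $H_v\cap\bigcap_{G\in\MS}H_G$, where $v$ is a vertex of $Q$ and $\MS$ is maximal among the nested sets at $v$ not containing $Q$.
\end{teo}

The function of Lemma \ref{lem:exist} is invariant under every isometry that preserves $Q$ and $\G$. Taking $Q=Z$, with unit vectors $\alpha$, we obtain the following.

\begin{cor}\label{cor:arr}
For every essential central real hyperplane arrangement and every building set $\G\ni V$, the spherical model $CY_\G$ is realized by nestohedra, one inside each open chamber, whose convex hull is a permutonestohedron. This polytope can be chosen invariant under all the isometries that preserve the arrangement and $\G$.
\end{cor}

The word `affine' in Definition \ref{def:building} cannot be dropped, even if one allows arbitrary facet normals and asks nothing about chambers.

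\begin{teo}\label{teo:counter}
There is a polytope $Q$ whose minimal combinatorial building set has no permutonestohedron.
\end{teo}

\section{A subdivision of $Q$}
\label{sec:subdivision}

A \emph{cell of a face $E$} is a cell all of whose members are faces of $E$. The following recursion holds for combinatorial building sets too.

\begin{lemma}\label{lem:rec}
Let $E$ be a face of positive dimension.
\begin{itemize}
\item[a)] If $E\in\G$, the cells of $E$ are $\{E\}$ and the sets $\T$ and $\T\cup\{E\}$, where $\T$ is a cell of a proper face of $E$.
\item[b)] If $E\cong E_1\times\cdots\times E_k$ as in \eqref{eq:dec}, the cells of $E$ are the products $\T_1\times\cdots\times\T_k$, where $\T_i$ is a cell of $E_i$ with respect to $\G_i$.
\end{itemize}
\end{lemma}

\begin{proof}
The cell $\T(v,\MS,\MR)$ is a cell of $E$ exactly when $v$ and all the elements of $\MS$ lie in $E$.

a) If $E\notin\MS$, then $\bigvee\MS\neq E$, because the factors of $\bigvee\MS$ are the maximal elements of $\MS$. If $E\in\MR$, then $\MS=\{E\}$ and the cell is $\{E\}$. If $E\in\MS\setminus\MR$, the cell is $\T(v,\MS\setminus\{E\},\MR)\cup\{E\}$. Conversely, adding $E$ to a nested set of faces of $E$ gives a nested set.

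b) Each element of $\G_v$ contained in $E$ lies in exactly one factor at $v$. The join of an antichain that involves two different factors is never in $\G$. So $\MS$ is nested if and only if its part in each factor is nested. The claim follows because joins are computed coordinatewise.
\end{proof}

From now until Section \ref{sec:counter}, $\G$ is a building set. For a cell $\T$ put $K_\T=\conv\{c_F\mid F\in\T\}$.

\begin{prop}\label{prop:sub}
For every face $E$, the polytopes $K_\T$, where $\T$ ranges over the cells of $E$, form a polyhedral subdivision of $E$. The vertices of $K_\T$ are the points $c_F$ with $F\in\T$, and $\dim K_{\T(v,\MS,\MR)}=|\MS|-|\MR|$. Every chain of faces of $E$ is contained in a cell of $E$, so the barycentric subdivision refines this one.
\end{prop}

\begin{proof}
We use induction on $\dim E$, the case of a vertex being trivial.

Let $E\notin\G$. Each $E_i$ has a copy among the proper faces of $E$, on which $\G$ induces $\G_i$, so the claims hold for $E_i$. Since \eqref{eq:dec} is affine, the centre of $F_1\times\cdots\times F_k$ is $(c_{F_1},\dots,c_{F_k})$. By Lemma \ref{lem:rec} b) we obtain the product of the subdivisions of the $E_i$. Dimensions add, and a chain projects to a chain in each factor, so all the claims follow.

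Let $E\in\G$. A polytope $K_\T$ lies in a face $F$ if and only if $\T$ is a cell of $F$. Hence the subdivisions of the proper faces of $E$ fit together to a subdivision of $\partial E$. By Lemma \ref{lem:rec} a) we obtain the cone over it with apex the interior point $c_E$, and the claims follow again.
\end{proof}

\begin{lemma}\label{lem:phi}
The function $\eps$ is additive if and only if there is a function $\varphi$ on $Q$, affine on every $K_\T$, such that $\varphi(c_F)=\eps(F)$ for every face $F$.
\end{lemma}

\begin{proof}
Such a function is unique on each face where it exists. If $\eps$ is additive, we construct it on each face $E$ by induction. For $E\in\G$ we extend it from $\partial E$, affinely along the segments issuing from $c_E$. For $E\notin\G$, each $\eps_i$ differs by a constant from the restriction of $\eps$ to a copy of $E_i$. So it is interpolated by a function $\varphi_i$ on $E_i$, and we take
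\begin{equation}\label{eq:sum}
\varphi(y_1,\dots,y_k)=\varphi_1(y_1)+\cdots+\varphi_k(y_k).
\end{equation}

Conversely, suppose that $\varphi$ exists. In \eqref{eq:dec}, choose $i\neq j$ and fix a face in each of the other factors. A one-dimensional cell $\{A,A'\}$ of $E_i$ and a one-dimensional cell $\{B,B'\}$ of $E_j$ then determine a parallelogram of the subdivision. Therefore, omitting the fixed faces,
\[\eps(A\times B)-\eps(A'\times B)=\eps(A\times B')-\eps(A'\times B').\]
The graphs of the subdivisions of $E_i$ and $E_j$ are connected, so this holds for arbitrary faces $A,A',B,B'$. Thus the effect on $\eps$ of changing one coordinate does not depend on the other coordinates, which means that $\eps$ is additive.
\end{proof}

\section{From the subdivision to the permutonestohedron}
\label{sec:proofs}

We say that $\varphi$ is \emph{strictly concave} on a face $E$ if for each cell $\T$ of $E$ there is an affine function that is $\geq\varphi$ on $E$, with equality exactly on $K_\T$. This property passes to the faces of $E$.

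We use the local criterion for regular subdivisions \cite[Theorem 2.3.20]{DRS}. It says that $\varphi$ is strictly concave if and only if it \emph{bends down} at every interior wall. This means that, if $\varphi',\varphi''$ are its affine pieces on the two maximal polytopes sharing the wall, then $\varphi'<\varphi''$ on the first polytope away from the wall. It is enough to test this at one point.

\begin{prop}\label{prop:concave}
Let $\eps$ be additive. Then $\varphi$ is strictly concave on a face $E$ if and only if the inequalities \eqref{eq:flag} hold for all the elements $G\subseteq E$ of $\G$.
\end{prop}

\begin{proof}
We use induction on $d=\dim E$, the case $d=0$ being trivial. By induction, either condition implies that $\varphi$ is strictly concave on all the proper faces of $E$ and that \eqref{eq:flag} holds for all $G\subsetneq E$. So we may assume both of these facts.

If $E\notin\G$, there is no further inequality, and $\varphi$ is strictly concave on $E$ by \eqref{eq:sum}. Let $E\in\G$. If $d=1$, both conditions say that $\eps(E)$ exceeds the average of the values at the endpoints. Let $d\geq2$. The interior walls are the pyramids with apex $c_E$ over the $(d-2)$-dimensional polytopes $K$ of the subdivision of $\partial E$. Let $K',K''$ be the two $(d-1)$-dimensional polytopes of that subdivision containing $K$.

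Suppose that $K'$ and $K''$ lie in the same facet of $E$. We can test the wall at a point of $K'$, so $\varphi$ bends down because it is strictly concave on that facet.

Otherwise $K'$ and $K''$ lie in distinct facets $F'$ and $F''$, and $K\subseteq F'\cap F''$. By Proposition \ref{prop:sub}, $K$ contains the barycentric simplex of a complete flag $F_0\subset\cdots\subset F_{d-2}=F'\cap F''$. Together with $F',F''$ this gives a forked flag $\mathcal F$ of $E$, and every forked flag of $E$ arises in this way from some $K$. The simplices obtained by adding $c_{F'}$ and $c_{F''}$ lie in $K'$ and $K''$ respectively.

Let $\ell$ be the affine function with $\ell(c_F)=\eps(F)$ for $F\in\mathcal F$. Then $\varphi-\ell$ vanishes on $K'\cup K''$, and its value at $c_E$ is
\[\eta=\eps(E)-\sum_{F\in\mathcal F}\lambda_F\,\eps(F).\]
Let $t'$ and $t''$ be the affine functions that vanish on $F'$ and $F''$ respectively and are equal to $1$ at $c_E$. The pieces of $\varphi$ on the pyramids over $K'$ and $K''$ are $\ell+\eta t'$ and $\ell+\eta t''$. Since $t'(c_{F'})=0<t''(c_{F'})$, the function $\varphi$ bends down at this wall if and only if $\eta>0$.
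\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:range}]
By Proposition \ref{prop:sub}, the cones over the polytopes $K_\T$, for $\T$ proper, form together with $\{0\}$ a complete fan $\Sigma$. Its rays are spanned by the vectors $c_F$ with $F\neq Q$. Recall that a function which is linear on the cones of $\Sigma$ is the support function of a polytope with normal fan $\Sigma$ if and only if it bends up at every wall.

Let $\eps$ be admissible. The function $\eps(Q)-\varphi$ vanishes at $c_Q=0$ and is affine on every $K_\T$. So it extends to a function $h$ on $V$ that is linear on the cones of $\Sigma$. By Proposition \ref{prop:concave}, $h$ bends up at every wall, hence it is the support function of a polytope with normal fan $\Sigma$. Since $h(c_F)=\eps(Q)-\eps(F)$, this polytope is $P(\eps)$. The face whose normal cone is the cone over $K_\T$ has dimension $n-1-\dim K_\T$, and it lies on $H_F$ exactly when $F\in\T$.

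Conversely, let $P(\eps)$ be a permutonestohedron with facets $P(\eps)\cap H_F$. The normal cone at a face is generated by the normals of the facets that contain it, so the normal fan is $\Sigma$. The support function $h$ satisfies $h(c_F)=\eps(Q)-\eps(F)$. Therefore $\varphi=\eps(Q)-h$ interpolates $\eps$, is affine on every $K_\T$, and is strictly concave on $Q$. By Lemma \ref{lem:phi} and Proposition \ref{prop:concave}, $\eps$ is admissible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:hull}]
The faces of $P_v$ correspond to the proper cells that have $v$ as a member. These are the cells $\T(v,\MS,\emptyset)$ with $Q\notin\MS$, and inclusion of such cells is inclusion of the sets $\MS$. Hence $P_v$ is a nestohedron for $\G_v$, whose facets are cut out by the hyperplanes $H_G$ with $G\in\G_v\setminus\{Q\}$. This gives the stated description of $P_v$ and of its vertices.

Let $x\in P_v$ and let $G=[v,w]$ be an edge of $Q$. A segment is not a nontrivial product, so $G\in\G_v$, and \eqref{eq:flag} gives $\eps(G)>0$. Thus
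\[(x,v-w)=2(x,v-c_G)\geq2\eps(G)>0,\]
and $x\in Ch(v)$.

Finally, let $\T(v,\MS,\MR)$ correspond to a vertex of $P(\eps)$, so that $|\MS|-|\MR|=n-1$. The cell $\T(v,\MS,\emptyset)$ is proper too, so $|\MS|\leq n-1$. Therefore $\MR=\emptyset$, and the vertex belongs to $P_v$.
\end{proof}

\section{A combinatorial building set without a permutonestohedron}
\label{sec:counter}

In this section we prove Theorem \ref{teo:counter}. The idea of transmitting projective information through prisms is familiar from Richter-Gebert's work on realization spaces \cite{RG}.

\subsection{Products of two simplices}

Suppose that a combinatorial building set of $Q$ has a permutonestohedron. Consider the cone over its polar polytope. Its extreme rays are spanned by vectors $p(F)$, one for each face $F\neq Q$, and its proper nonzero faces correspond to the proper cells. No three of the vectors $p(F)$ lie in a two-dimensional subspace.

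\begin{lemma}\label{lem:prod}
Let a face of $Q$ have decomposition $\Delta\times\Delta'$, where $\Delta$ and $\Delta'$ are simplices of dimension at least $2$. There are vectors $u_A$ and $u'_B$, indexed by the faces of $\Delta$ and $\Delta'$, such that each $p(A\times B)$ is a positive multiple of $u_A+u'_B$.
\end{lemma}

\begin{proof}
No face of a simplex is a nontrivial product. So, by Lemma \ref{lem:rec}, the cells of $\Delta\times\Delta'$ are the products of two chains. The corresponding faces of the polar polytope are combinatorially products of two simplices.

Fix $B\neq\Delta'$ and let $\Pi_A$ be the plane spanned by $p(A\times B)$ and $p(A\times\Delta')$. For $A\subsetneq A'$, the diagonals of the quadrilateral $\{A,A'\}\times\{B,\Delta'\}$ cross. Hence $\Pi_A\cap\Pi_{A'}$ is the line spanned by a vector
\[\mu\, p(A\times B)-\nu\, p(A\times\Delta')=\mu'p(A'\times B)-\nu'p(A'\times\Delta'),\qquad\mu,\nu,\mu',\nu'>0.\]
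For $A\subsetneq A'\subsetneq A''$, the three planes meet pairwise in lines. They span a space of dimension $4$, since they come from a triangular prism, so the three lines coincide. Any two edges of the barycentric subdivision of $\Delta$ are connected by a sequence of triangles in which consecutive triangles share an edge. Therefore there are a single vector $u'_B$ and numbers $t_B(A)>0$ such that, for all $A$,
\[p(A\times B)\ \text{ is a positive multiple of }\ t_B(A)\,p(A\times\Delta')+u'_B.\]

Now let $A\subsetneq A'$ and $B\subsetneq B'\subsetneq\Delta'$. The vectors $p(A\times\Delta')$, $p(A'\times\Delta')$, $u'_B$, $u'_{B'}$ are independent, because their span contains the prism $\{A,A'\}\times\{B,B',\Delta'\}$. The four vectors of the quadrilateral $\{A,A'\}\times\{B,B'\}$ are dependent, and the vanishing of their determinant reads
\[t_B(A)\,t_{B'}(A')=t_B(A')\,t_{B'}(A).\]
So the functions $t_B$ and $t_{B'}$ are proportional. As $\partial\Delta'$ is connected, all the $t_B$ are proportional, and after rescaling the $u'_B$ they are all equal to one function $t$. Put $u_A=t(A)p(A\times\Delta')$ and $u'_{\Delta'}=0$.
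\end{proof}

\subsection{The polytope}

We construct a pointed cone over $Q$ in four steps, and we denote a vertex by any vector on its ray. A face of a cone is called a \emph{$w$-face with base $M$} if it is generated by $M\cup(M+w)$, where $w$ and the vectors of $M$ are linearly independent.

\medskip\noindent\emph{Step 1.} Let $w_1,\dots,w_4$ be a basis of a space $U$, let $(\beta_1,\dots,\beta_4)=(1,3,2,4)$, and let $\tau>0$. Put
\[a_0=\sum_jw_j,\qquad b_0=\sum_j\beta_jw_j,\qquad a_i=a_{i-1}+\tau w_i,\qquad b_i=b_{i-1}+\tau\beta_iw_i\qquad(1\leq i\leq4).\]
Since $a_4=(1+\tau)a_0$ and $b_4=(1+\tau)b_0$, we obtain eight rays, and we read indices modulo $4$. Let $D$ be the pointed cone they generate.

We claim that $a_{i-1},b_{i-1},a_i,b_i$ generate a facet of $D$. Write $a_i=\sum\xi_jw_j$, so that $b_i=\sum\beta_j\xi_jw_j$ and all $\xi_j>0$. Define a linear functional $f$ by $f(w_i)=0$ and
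\[\xi_{i+1}f(w_{i+1})=\beta_{i+2}-\beta_{i+3},\qquad\xi_{i+2}f(w_{i+2})=\beta_{i+3}-\beta_{i+1},\qquad\xi_{i+3}f(w_{i+3})=\beta_{i+1}-\beta_{i+2}.\]
It vanishes on the four vectors. Each $\beta_j$ is larger than both its cyclic neighbours or smaller than both. So, up to changing the sign of $f$, we have $f(w_{i+1})>0>f(w_{i-1})$. Then $f$ is positive on $a_{i+1},b_{i+1},a_{i-2},b_{i-2}$, which proves the claim.

This facet is a $w_i$-face with base $\{a_{i-1}/\tau,\ b_{i-1}/(\tau\beta_i)\}$. In particular $a_0$ and $b_0$ generate a face of $D$.

\medskip\noindent\emph{Step 2.} Take a second copy $D'\subset U'$, with basis $w'_1,\dots,w'_4$. Glue $U$ and $U'$ linearly by $a_0=a'_0$ and $b_0=b'_0$, obtaining a space of dimension $6$, and let $C_0=D+D'$. A functional supporting $D'$ along the face generated by $a_0,b_0$ extends by zero on $U$. So $D$ is a face of $C_0$, the same holds for $D'$, and $C_0$ is pointed.

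Since $\beta_3\neq\beta_4$, both
\begin{equation}\label{eq:bases}
(w_1,w_2,w_3,w_4,w'_1,w'_2)\qquad\text{and}\qquad(w'_1,w'_2,w'_3,w'_4,w_1,w_2)
\end{equation}
are bases. In each of them the first four coordinates of $a_0$ and $b_0$ are positive. We fix $\tau$ so small that the same is true for all the generators of $C_0$.

\medskip\noindent\emph{Step 3.} Let $(e_1,\dots,e_6)$ be one of the bases \eqref{eq:bases}, and let $s\in\{\pm1\}^6$ have at least two positive entries among $s_1,\dots,s_4$. For each such choice we add a new coordinate vector $z$ and the generators
\[z,\quad z+s_1e_1,\quad\dots,\quad z+s_6e_6.\]
The resulting cone $C_1$ has $C_0$ as a face, defined by the vanishing of the new coordinates.

Each pair $z,\ z+s_ie_i$ generates a face of $C_1$. To see this, choose $j\leq4$ with $j\neq i$ and $s_j=1$. Put $f(z)=f(e_i)=0$ and $f(e_l)=s_l$ for $l\neq i,j$. Take $f(e_j)>0$ so large that $f$ is positive on the generators of $C_0$. Then take $f$ large enough on the other new coordinate vectors. The face so obtained is an $e_i$-face, with base $\{z\}$ or $\{z-e_i\}$.

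\medskip\noindent\emph{Step 4.} Let $w$ be one of the eight vectors $w_i,w'_i$. The $w$-faces found so far will be called \emph{selected}; no two of them have a common vertex. For each $w$ we add three new coordinate vectors $x_w,x'_w,y_w$. We add the six generators $\{x_w,x'_w\}+\{0,w,y_w\}$, and a generator $r+y_w$ for each $r$ in the base of a selected $w$-face. The resulting cone $C$ has $C_1$ as a face, so it is pointed. Let $Q$ be a bounded cross-section of $C$.

Let $f$ support a selected $w$-face of $C_1$ with base $M$, so that $f(w)=0$. Extend $f$ by zero on $x_w,x'_w,y_w$ and by large values on the other new coordinate vectors. This shows that
\begin{equation}\label{eq:face}
\big(M\cup\{x_w,x'_w\}\big)+\{0,w,y_w\}
\end{equation}
generates a face of $C$. The corresponding face of $Q$ is combinatorially the product of a triangle or a tetrahedron with a triangle.

\begin{proof}[Proof of Theorem \ref{teo:counter}]
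Suppose that the minimal combinatorial building set of $Q$ has a permutonestohedron. Apply Lemma \ref{lem:prod} to the face \eqref{eq:face}, and let $\widehat w=u'_w-u'_0$ be the difference of the vectors attached to the vertices $w$ and $0$ of the second factor. For every face $A$ of the simplex $M\cup\{x_w,x'_w\}$ we obtain
\begin{equation}\label{eq:transport}
p(A+w)\in\R_{>0}\,p(A)+\R_{>0}\,\widehat w.
\end{equation}
In particular $\widehat w$ spans the intersection of the distinct planes $\langle p(x_w),p(x_w+w)\rangle$ and $\langle p(x'_w),p(x'_w+w)\rangle$, and its coefficient on $p(x_w+w)$ is positive. Hence, up to a positive factor, $\widehat w$ is the same for all the selected $w$-faces.

We claim that for each basis $(e_1,\dots,e_6)$ in \eqref{eq:bases} the vectors $\widehat e_1,\dots,\widehat e_6$ are independent. Suppose that $\sum\gamma_i\widehat e_i=0$ with $\gamma\neq0$. Changing the sign of $\gamma$ if necessary, at least two of $\gamma_1,\dots,\gamma_4$ are nonnegative. Put $s_i=1$ if $\gamma_i\geq0$ and $s_i=-1$ otherwise, and let $z$ be the corresponding vertex from Step 3. By \eqref{eq:transport},
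\[p(z+s_ie_i)\in\R_{>0}\,p(z)+\R_{>0}\,s_i\widehat e_i.\]
Let $g$ be a functional that vanishes on $p(z)$ and is positive on all the other extreme rays. Then $s_ig(\widehat e_i)>0$ for every $i$. So $\sum\gamma_ig(\widehat e_i)>0$, a contradiction.

It follows that $\widehat U=\langle\widehat w_1,\dots,\widehat w_4\rangle$ and $\widehat U'=\langle\widehat w'_1,\dots,\widehat w'_4\rangle$ have dimension $4$, and that their sum has dimension at least $6$. Therefore $\dim(\widehat U\cap\widehat U')\leq2$.

Now let $A$ be the vertex $a_0$, the vertex $b_0$, or the edge joining them. We apply \eqref{eq:transport} successively to the four facets of $D$ found in Step 1, and so come back to $A$. This gives
\[p(A)=\mu\,p(A)+\sum_{i=1}^4t_i\widehat w_i,\qquad t_i>0.\]
The sum is nonzero, so $\mu\neq1$ and $p(A)\in\widehat U$. Going around $D'$ gives in the same way $p(A)\in\widehat U'$. Thus three distinct extreme rays lie in a space of dimension at most $2$, which is impossible.
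\end{proof}

The polytope $Q$ has dimension $117$. We do not know the smallest dimension in which such an example exists.

\section{Examples}
\label{sec:examples}

For an arrangement, let $\eps$ be any real function on the building set of subspaces $\G$. We extend it by $\eps(0)=0$ and $\eps(A_1\oplus\cdots\oplus A_k)=\sum\eps(A_i)$ on the $\G$-decompositions. Then $F\mapsto\eps(L(F))$ is an additive function on the faces of $Z$ that vanishes on the vertices. For root systems, and parameters depending only on the dimension, $P(\eps)$ is given by the inequalities of \cite{G15}.

\subsection{Root systems}

Let $I$ be a subset of a base of a root system. Write $\eps_I=\eps(\langle I\rangle)$, let $\pi_I$ be the half sum of the positive roots in $\langle I\rangle$, and let $m_\alpha(I)$ be the coefficient of the simple root $\alpha$ in $\pi_I$. Neither $\G$ nor $\eps$ is assumed to be $W$-invariant.

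\begin{prop}\label{prop:root}
The function $\eps$ is admissible if and only if it is positive on the root lines and, for every subset $J=I\sqcup\{\alpha,\beta\}$ of any base with $\langle J\rangle\in\G$,
\[\eps_J-\eps_I>\frac{m_\alpha(J)}{m_\alpha(I\cup\alpha)}\,(\eps_{I\cup\alpha}-\eps_I)+\frac{m_\beta(J)}{m_\beta(I\cup\beta)}\,(\eps_{I\cup\beta}-\eps_I).\]
\end{prop}

\begin{proof}
The edges of $Z$ give the first condition. A forked flag of a face $G$ of dimension $d\geq2$ starts at a vertex, which is the vector $\delta$ of some base. The faces $F_{d-2},F',F'',G$ then have centres $\delta-\pi_K$ with $K=I,\ I\cup\alpha,\ I\cup\beta,\ J$, and every choice of $I,\alpha,\beta$ occurs.

Since $\pi_K$ is the orthogonal projection of $\delta$ on $\langle K\rangle$, the vectors $\pi_J-\pi_I$, $\pi_{I\cup\alpha}-\pi_I$ and $\pi_{I\cup\beta}-\pi_I$ lie in the plane $\langle J\rangle\cap\langle I\rangle^\perp$. The coefficients of $\alpha$ and $\beta$ show that the last two are independent and that
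\[\pi_J-\pi_I=\frac{m_\alpha(J)}{m_\alpha(I\cup\alpha)}\,(\pi_{I\cup\alpha}-\pi_I)+\frac{m_\beta(J)}{m_\beta(I\cup\beta)}\,(\pi_{I\cup\beta}-\pi_I).\]
This is the affine relation that defines the coefficients in \eqref{eq:flag}.
\end{proof}

Consider the permutoassociahedron, that is, the minimal building set of type $A_n$, and let $\eps$ take the value $\eps_d$ on all its subspaces of dimension $d$. The suitable lists of \cite{G15} satisfy $\eps_d>\frac d2\eps_{d-1}$ in this case, so that $\eps_d/\eps_1\geq d!/2^{d-1}$.

\begin{cor}
In this case the list $\eps_d=d^2(d+1)$ is admissible. For every $d\leq n$, the infimum of $\eps_d/\eps_1$ over all admissible lists is $\binom{d+2}{3}$.
\end{cor}

\begin{proof}
In type $A_{N-1}$, the coefficient of the $i$-th simple root in the half sum of the positive roots is $i(N-i)/2$. Put $\theta_k=\eps_{k-1}$, with $\theta_1=0$. By Proposition \ref{prop:root}, a list is admissible if and only if $\eps_1>0$ and
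\[q\,\theta_N-(q+r)\,\theta_{p+q}-(p+q)\,\theta_{q+r}+r\,\theta_p+N\theta_q+p\,\theta_r>0\]
for all $p,q,r\geq1$ with $N=p+q+r\leq n+1$. The left side is $0$ for $\theta_k=k$ and for $\theta_k=k^3$, and it is $-2pqr$ for $\theta_k=k^2$. Therefore
\[\eps_d=\binom{d+2}{3}-\eta\binom{d+1}{2}\]
is admissible for $0<\eta<1$. For $\eta=2/3$ this is $d^2(d+1)/6$. Letting $\eta\to0$ shows that the infimum is at most $\binom{d+2}{3}$.

Conversely, take an admissible list and let $J=\{\alpha_1,\dots,\alpha_d\}$. By Theorem \ref{teo:hull} there is a point $x\in P_\delta$ with $(x,\pi_J)=\eps_d$, and it satisfies $(x,\alpha_i)\geq2\eps_1$ for all $i$. Hence $\eps_d\geq\sum_{i=1}^d i(d+1-i)\,\eps_1=\binom{d+2}{3}\eps_1$.
\end{proof}

\subsection{A non-simplicial arrangement}

Let $\A$ be given by the vectors $(1,1,1)$, $(1,-1,-1)$, $(-1,1,-1)$, $(-1,-1,1)$, and let $\G=\A\cup\{V\}$. The zonotope $Z$ is the rhombic dodecahedron, whose vertices are $(\pm1,\pm1,\pm1)$ and the permutations of $(\pm2,0,0)$. Let $\eps$ be equal to $\eps_1$ on the lines and to $\eps_3$ on $V$, so that it is $2\eps_1$ on the rhombi.

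Up to symmetry $Z$ has two forked flags. Both use the edge with centre $c=(\frac32,\frac12,\frac12)$ and the rhombi with centres $c'=(1,1,0)$ and $c''=(1,0,1)$. The two affine relations are
\[0=(2,0,0)-4c+2c'+2c'',\qquad 0=-(1,1,1)-2c+2c'+2c''.\]
So $\eps$ is admissible exactly when $\eps_3>6\eps_1>0$. The permutonestohedron has $48$ vertices and $50$ facets. It is the convex hull of eight triangles and six quadrilaterals, one in each of the fourteen chambers.

\begin{thebibliography}{99}

\bibitem{AAFV} F. Ardila-Mantilla, N. Arkani-Hamed, C. Figueiredo and F. Vaz\~ao, Combinatorics of the cosmohedron, arXiv:2603.03425.

\bibitem{BC} S. Backman and F. Castillo, Polytopal bases for barycentric subdivisions, arXiv:2608.22541.

\bibitem{CL22} F. Castillo and F. Liu, Deformation cones of nested braid fans, \emph{Int. Math. Res. Not.} (2022); arXiv:1710.01899.

\bibitem{CL23} F. Castillo and F. Liu, The permuto-associahedron revisited, \emph{European J. Combin.} (2023); arXiv:2109.08658.

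\bibitem{DJS} M. Davis, T. Januszkiewicz and R. Scott, Nonpositive curvature of blow-ups, \emph{Selecta Math.} 4 (1998), 491--547.

\bibitem{DCP} C. De Concini and C. Procesi, Wonderful models of subspace arrangements, \emph{Selecta Math.} 1 (1995), 459--494.

\bibitem{DRS} J. A. De Loera, J. Rambau and F. Santos, \emph{Triangulations}, Springer, 2010.

\bibitem{ES} G. Ewald and G. C. Shephard, Stellar subdivisions of boundary complexes of convex polytopes, \emph{Math. Ann.} 210 (1974), 7--16.

\bibitem{FK} E. M. Feichtner and D. N. Kozlov, Incidence combinatorics of resolutions, \emph{Selecta Math.} 10 (2004), 37--60.

\bibitem{G03} G. Gaiffi, Models for real subspace arrangements and stratified manifolds, \emph{Int. Math. Res. Not.} (2003), 627--656.

\bibitem{G04} G. Gaiffi, Real structures of models of arrangements, \emph{Int. Math. Res. Not.} (2004), 3439--3467.

\bibitem{G15} G. Gaiffi, Permutonestohedra, \emph{J. Algebraic Combin.} 41 (2015); arXiv:1305.6097.

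\bibitem{Kap} M. M. Kapranov, The permutoassociahedron, Mac Lane's coherence theorem and asymptotic zones for the KZ equation, \emph{J. Pure Appl. Algebra} 85 (1993), 119--142.

\bibitem{MPP} C. Mantovani, A. Padrol and V. Pilaud, Facial nested complexes and acyclonestohedra, arXiv:2509.15914.

\bibitem{McM} P. McMullen, Representations of polytopes and polyhedral sets, \emph{Geom. Dedicata} 2 (1973), 83--99.

\bibitem{PPP} A. Padrol, V. Pilaud and G. Poullot, Deformation cones of graph associahedra and nestohedra, \emph{European J. Combin.} (2023); arXiv:2109.09200.

\bibitem{Pos} A. Postnikov, Permutohedra, associahedra, and beyond, \emph{Int. Math. Res. Not.} (2009), 1026--1106.

\bibitem{RZ} V. Reiner and G. M. Ziegler, Coxeter-associahedra, \emph{Mathematika} 41 (1994), 364--393.

\bibitem{RG} J. Richter-Gebert, \emph{Realization Spaces of Polytopes}, Lecture Notes in Math. 1643, Springer, 1996.

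\end{thebibliography}
\end{document}
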